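\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Pj}{P_{\mathrm f,j}}
\newcommand{\w}{\mathrm w}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\gint}{\gamma_{\mathrm{int}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Infraparticle states in the massless Nelson model\\ without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaud, Dybalski and Graf obtained infraparticle scattering states of the massless Nelson
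model as limits of an explicit family of vectors. We give a short proof of their theorem.
The stationary phase method, and with it all estimates on momentum derivatives of infrared
regularized ground states, is replaced by the Plancherel theorem and a Fourier expansion of
the photon cloud in the velocity of the electron. Only two spectral results are taken from
the literature: analyticity of the ground state energy and existence of the dressed ground
state. The proof also shows that the wave operators are isometric.
\end{abstract}

\section{Introduction}

An electron coupled to a massless Bose field is surrounded by infinitely many soft photons,
whose distribution depends on its velocity. In the Nelson model this \emph{infraparticle}
was first analysed by Fr\"ohlich \cite{Fr73,Fr74}. Pizzo \cite{Pi03,Pi05} constructed its
scattering states by dividing momentum space into shrinking cells, attaching a photon cloud
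to each cell, and removing an infrared cut-off as time goes to infinity. His method was
extended to non-relativistic QED \cite{CFP10} and to atom--electron collisions \cite{DP19}.
Beaud, Dybalski and Graf \cite{BDG} then found approximating vectors which need neither cells
nor a cut-off. Their proof of convergence, however, returns to the cut-off model and relies on
the long papers \cite{DP12,DP16}. We know of no other proof; see also the recent overview in
\cite[Section 1.2]{KF26}. Here we give one which uses neither the cut-off model nor any
derivative of a ground state.

We first describe the setting. Let $\cF$ be the bosonic Fock space over $L^2(\R^3_k)$, with
vacuum $\Omega$, and let $\cH:=L^2(\R^3_x;\cF)$. We write $\Hf:=\dG(|k|)$, $\Pf:=\dG(k)$,
$\Phi(g):=a^*(g)+a(g)$ and $W(g):=e^{a^*(g)-a(g)}$. The Hamiltonian is
\begin{equation}
H:=-\tfrac12\Delta_x+\Hf+\Phi(e^{-ik\cdot x}v),\qquad
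v(k):=\lambda\frac{\chi(k)}{\sqrt{2|k|}},
\end{equation}
where $\lambda\in\R$ and $\chi\in C_0^\infty(\R^3)$ is real, radial, supported in the unit
ball and equal to one near the origin. At total momentum $p$ it reduces to
\begin{equation}
H_p:=\tfrac12(p-\Pf)^2+\Hf+\Phi(v)\quad\text{on}\quad D:=D(\Pf^2+\Hf),
\qquad E_p:=\inf\operatorname{spec}H_p .
\end{equation}
For $p\in S:=\{|p|<1/3\}$ let $H_p^\w$ be the result of substituting
$a^{(*)}(k)-f_p(k)$ for $a^{(*)}(k)$ in $H_p$, where
\begin{equation}
f_p(k):=\frac{v(k)}{d_p(k)},\qquad d_p(k):=|k|-k\cdot\nabla E_p .
\end{equation}
We quote the following two results, valid for sufficiently small $\lambda_0>0$.
\begin{enumerate}
\item[(I)] $E_p$ is jointly real analytic in $(p,\lambda)$ on a neighbourhood of
$\{|p|\le 1/2,\ |\lambda|\le\lambda_0\}$ \cite[Theorem 1.1]{AH12}.
\item[(II)] For $p\in S$ and $|\lambda|\le\lambda_0$, the number $E_p$ is an eigenvalue of
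$H_p^\w$. This goes back to \cite{Pi03}; in the form stated here it is proved by a
compactness argument in \cite[Section 2.3]{HHS23}.
\end{enumerate}
By Lemma~\ref{l:holder} below, there is exactly one normalized eigenvector $\phi_p$ with
$\lan\Omega,\phi_p\ran>0$, and it is H\"older continuous in $p$. Our proof applies equally to
any other H\"older continuous choice of phases, so it covers the convention of \cite{BDG}.

For $h\in C_0^\infty(S)$ and $t\in\R$ the approximating vector of \cite{BDG} is
\begin{align}
\psi_t&:=e^{iHt}e^{-i\Pf\cdot x}\int\frac{d^3p}{(2\pi)^{3/2}}\,
e^{i(p\cdot x-E_pt)}h(p)\,T(p,x,t)\phi_p,\label{psi}\\
T(p,x,t)&:=e^{i\gamma(p,x,t)}W\big(f_p(u-1)\big),\qquad
\gamma(p,x,t):=\int d^3k\,f_p(k)^2\sin(|k|t-k\cdot x),\label{T}
\end{align}
where $u(k):=e^{-i|k|t+ik\cdot x}$. Note that $f_p(u-1)$ is square integrable although $f_p$
is not. We also set
\begin{equation}\label{gint}
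\gint(p,x,t):=2\int d^3k\,f_p(k)^2d_p(k)\cos(|k|t-k\cdot x)=2\operatorname{Re}\lan v,f_pu\ran .
\end{equation}

\begin{theorem}\label{main}
There is $\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$ and all $h\in C_0^\infty(S)$:
\begin{enumerate}
\item[(a)] $\psi_t\in\cH$ for every $t\in\R$. The map $t\mapsto\psi_t$ is continuously
differentiable in norm, and
\begin{equation}\label{dpsi}
\partial_t\psi_t=e^{iHt}e^{-i\Pf\cdot x}\int\frac{d^3p}{(2\pi)^{3/2}}\,
e^{i(p\cdot x-E_pt)}\,i\gint(p,x,t)\,h(p)\,T(p,x,t)\phi_p .
\end{equation}
\item[(b)] For any $c_0<1$, $\gint(p,x,t)$ decays faster than every power of $|t|$, uniformly
in $p\in S$ and $|x|\le c_0|t|$.
\item[(c)] $\int_\R dt\,\|\partial_t\psi_t\|_\cH<\infty$. Hence the norm limits
$\psi^\pm:=\lim_{t\to\pm\infty}\psi_t$ exist.
\item[(d)] $\|\psi^\pm\|_\cH=\|h\|_2$. In particular $\psi^\pm\neq0$ if $h\ne0$.
\end{enumerate}
\end{theorem}

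This is \cite[Theorem 1.1]{BDG}, except that (d) is stronger than the statement made there,
namely that $\psi^\pm\ne0$ if $h\neq 0$ and $|\lambda|$ is small enough. For Pizzo's states
the identity in (d) is known from \cite{Pi05}.

The difficulty lies in the integration over $x$. The factor $\gint$ is negligible inside the
light cone but only of order $1/|x|$ outside, so one must show that the wave packet stays
inside. In \cite{BDG} this is done pointwise in $x$ by stationary phase, at the cost of two
derivatives in $p$. Since $\phi_p$ is not known to have them, it is approximated by ground
states of cut-off Hamiltonians, whose derivatives are controlled in \cite{DP12,DP16}.

We estimate in $L^2$ instead. Without the cloud $T$, the integral in \eqref{psi} is a Fourier
transform, and H\"older continuity of $\phi_p$ is enough to localize it near $x=t\nabla E_p$.
The cloud depends on $p$ only through the velocity $\nabla E_p$, and smoothly so. It is
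therefore a superposition of plane waves $e^{i\xi\cdot\nabla E_p}$, to each of which the
Plancherel theorem applies. It follows that \emph{$\nabla E_p$ may be replaced by $x/t$} in
$T$ and in $\gint$. After this replacement $\gint$ is evaluated only inside the light cone,
which gives (c), and $T$ is a unitary acting pointwise in $x$, which gives (d). We verify (a)
against test vectors, so we never need to know that $\psi_t$ lies in the domain of $H$.

Several ingredients are borrowed. The vectors \eqref{psi}, formula \eqref{dpsi}, and the idea
of combining it with (b) and Cook's method are due to \cite{BDG}. Fourier expansion of a symbol
is a standard device for pseudodifferential operators \cite{CM78}, and exchanging the group
velocity for $x/t$ is familiar from long-range potential scattering \cite{Ya80,DG97}. The photon
bounds of Appendix~\ref{a:photons} follow Fr\"ohlich \cite{Fr73}. H\"older continuity of $\phi_p$
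is a result of Pizzo \cite{Pi03}, and \cite{BDG} also takes it as given. Since \cite{Pi03}
treats a smaller range of momenta, we include a direct proof in Appendix~\ref{a:holder}. It
combines the vacuum overlap argument of \cite{BFS98} with the idea, used in \cite{HS22,HHS23},
that second order information on $E_p$ improves the infrared bound on $a(k)\phi_p$.

Section~\ref{s:prelim} collects the properties of $E_p$ and $\phi_p$ that we need, and
Section~\ref{s:main} contains the proof of Theorem~\ref{main}. Section~\ref{s:concl} records
some consequences. Three short appendices supply the proofs omitted from
Section~\ref{s:prelim}.

\section{Preliminaries}\label{s:prelim}

Throughout, $p\in S$ and $|\lambda|\le\lambda_0$. We reduce $\lambda_0$ finitely many times,
independently of $h$. The first lemma says that the tangent planes of $E$ over $S$ lie below
its whole graph.

\begin{lemma}\label{l:energy}
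We have $|\nabla E_p|\le1/2$, and $E_{p-q}\ge E_p-q\cdot\nabla E_p$ for all $q\in\R^3$.
\end{lemma}

\begin{proof}
By (I), $E_p$ tends to $p^2/2$ in $C^2(\{|p|\le1/2\})$ as $\lambda\to0$. This gives the first
claim. It also shows that $E$ is convex on this ball, which settles the case $|q|\le1/6$.
For $|q|>1/6$ put $r:=p-q/(6|q|)$, so that $|r|\le 1/2$. Adding the inequalities
\[
\tfrac12(p-q-\Pf)^2\ge r\cdot(p-q-\Pf)-\tfrac12r^2,\qquad
\tfrac12\Hf\ge r\cdot\Pf,\qquad \tfrac12\Hf+\Phi(v)\ge-c\lambda^2
\]
gives $E_{p-q}\ge\frac12p^2-q\cdot p+\frac16|q|-\frac1{72}-c\lambda^2$. Since
$E_p\le\lan\Omega,H_p\Omega\ran=\frac12p^2$, we obtain
\[
E_{p-q}-E_p+q\cdot\nabla E_p\ge|q|\big(\tfrac1{12}-|\nabla E_p-p|\big)-c\lambda^2 ,
\]
which is positive for small $\lambda_0$.
\end{proof}

In particular $d_p(k)\ge|k|/2$. For $\mu(k)=|k|$ or $\mu(k)=k_j$, the substitution
$a^{(*)}\mapsto a^{(*)}-f_p$ yields
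\begin{equation}\label{shifted}
\dG(\mu)^\w:=\dG(\mu)-\Phi(\mu f_p)+\int d^3k\,\mu f_p^2,\qquad
\Phi(v)^\w:=\Phi(v)-2\int d^3k\,vf_p .
\end{equation}
This defines $\Hf^\w$ and $\Pf^\w$ on $D(\Hf)$. For $q\in\R^3$ we put
\begin{equation}\label{B}
B_p(q):=\tfrac12(p-q-\Pf^\w)^2+\Hf^\w+\Phi(v)^\w-E_p+q\cdot\nabla E_p ,
\end{equation}
so that $B_p(0)=H_p^\w-E_p$. Let $\cC\subset\cF$ be the space of finite particle vectors with
compactly supported wave functions.

\begin{lemma}\label{l:B}
$B_p(q)$ is self-adjoint on $D$, essentially self-adjoint on $\cC$, and non-negative. For
$p,p'\in S$, $|q|\le1$ and $\psi\in D$,
\begin{equation}\label{lip}
\|(B_{p'}(q)-B_p(q))\psi\|\le c\,|p-p'|\,\big(\|B_p(q)\psi\|+\|\psi\|\big).
\end{equation}
\end{lemma}

Next, for $0<\eps\le1$ set $M_\eps:=1+\dG(|k|^\eps)$ and
$\|g\|_{(\eps)}:=\|(1+|k|^{-\eps/2})g\|_2$. The usual energy bounds read
\begin{equation}\label{eb}
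\|a^{(*)}(g_1)\cdots a^{(*)}(g_n)M_\eps^{-n/2}\|\le c\,\|g_1\|_{(\eps)}\cdots\|g_n\|_{(\eps)} .
\end{equation}
Lemma~\ref{l:B} and \eqref{eb} are routine, and we check them in Appendix~\ref{a:basic}. The
next two lemmas, proved in Appendices~\ref{a:photons} and~\ref{a:holder}, contain all that we
need to know about the ground states.

\begin{lemma}\label{l:photons}
For every $0<\eps\le1$ and $n\in\mathbb N$, the normalized solutions of
$H_p^\w\phi_p=E_p\phi_p$ satisfy $\|M_\eps^n\phi_p\|\le c$, uniformly in $p\in S$.
\end{lemma}

\begin{lemma}\label{l:holder}
The eigenvalue $E_p$ of $H_p^\w$ is simple and $\lan\Omega,\phi_p\ran\ne0$. If the phases are
fixed by $\lan\Omega,\phi_p\ran>0$, then $\|\phi_p-\phi_{p'}\|\le c|p-p'|^{1/4}$ for all
$p,p'\in S$.
\end{lemma}

\noindent\textbf{Notation.} We write $\lan t\ran:=1+|t|$, $\lan\xi\ran:=1+|\xi|$ and
$\rho:=1+|t|+|x|$. Constants $c$ may depend on fixed data, such as $h$, $\eps$, $\delta$ and
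orders of derivatives. They never depend on $p,k,x,t$ or on the variables $\nu,\xi,\sigma$
introduced below. Where a power of $\lambda$ is displayed, they are independent of $\lambda$.

\section{Infraparticle states}\label{s:main}

The following lemma takes the place of the stationary phase method. In it, $A$ is smooth in
the velocity variable $\nu$, while $F$ is only H\"older continuous.

\begin{lemma}\label{l:packet}
Let $0<\delta\le1/4$, and let $F:\R^3\to\cF$ be H\"older continuous with exponent $\delta$ and
compactly supported in $S$. Let $A(\nu,x,t)$ be bounded operators on $\cF$ which are strongly
continuous in $(\nu,x,t)\in\R^7$, strongly $C^4$ in $\nu$, zero for $|\nu|\ge3/4$, and satisfy
\begin{equation}\label{symbol}
\|\partial_\nu^\alpha A(\nu,x,t)\|\le c\rho^{\delta/8},\qquad|\alpha|\le4 .
\end{equation}
Define
\[
I_t[A](x):=\int\frac{d^3p}{(2\pi)^{3/2}}\,e^{i(p\cdot x-E_pt)}A(\nabla E_p,x,t)F(p),\qquad
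\varphi_t(x):=\int\frac{d^3p}{(2\pi)^{3/2}}\,e^{i(p\cdot x-E_pt)}F(p).
\]
Then $t\mapsto I_t[A]$ is a continuous map from $\R$ to $\cH$, and
\begin{equation}\label{replace}
\big\|I_t[A]-A(x/t,x,t)\varphi_t\big\|_\cH\le c|t|^{-\delta/2},\qquad|t|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Only the values of $E$ near $\operatorname{supp}F$ matter, so we may assume
$E\in C_0^\infty(\R^3)$. For $\xi\in\R^3$ let $\varphi_{t,\xi}$ be the inverse Fourier
transform of
\[
F_{t,\xi}(p):=e^{-iE_pt+i\xi\cdot\nabla E_p}F(p),
\]
and for $t\neq0$ let $R_{t,\xi}:=\varphi_{t,\xi}-e^{i\xi\cdot x/t}\varphi_t$. We claim that
\begin{equation}\label{two}
\|\rho^{\delta/2}\varphi_{t,\xi}\|_\cH\le c\lan\xi\ran^\delta\lan t\ran^\delta,\qquad
\|R_{t,\xi}\|_\cH\le c\lan\xi\ran^{2\delta}|t|^{-\delta}.
\end{equation}
The phase of $F_{t,\xi}$ has Lipschitz constant at most $c\lan\xi\ran\lan t\ran$, and
$|e^{is}-1|\le2|s|^\delta$. Hence
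$\|F_{t,\xi}(\cdot-y)-F_{t,\xi}\|_2\le c\lan\xi\ran^\delta\lan t\ran^\delta\min(1,|y|)^\delta$.
By scaling, $|x|^\delta=c\int d^3y\,|y|^{-3-\delta}|e^{iy\cdot x}-1|^2$, so the Plancherel
theorem gives
\[
\big\||x|^{\delta/2}\varphi_{t,\xi}\big\|_\cH^2
=c\int\frac{d^3y}{|y|^{3+\delta}}\,\|F_{t,\xi}(\cdot-y)-F_{t,\xi}\|_2^2
\le c\lan\xi\ran^{2\delta}\lan t\ran^{2\delta}.
\]
Together with $\|\varphi_{t,\xi}\|_\cH=\|F\|_2$ this is the first bound in \eqref{two}. For the
second, note that $e^{i\xi\cdot x/t}\varphi_t$ has Fourier transform
$e^{-iE_{p-\xi/t}t}F(p-\xi/t)$, and that
\[
-E_{p-\xi/t}\,t=-E_pt+\xi\cdot\nabla E_p+O(\xi^2/|t|).
\]
Thus $\|R_{t,\xi}\|_\cH\le\|F(\cdot-\xi/t)-F\|_2+c(\xi^2/|t|)^\delta\|F\|_2$, which proves
\eqref{two}.

Now expand $A$ in plane waves. By \eqref{symbol} and integration by parts,
\[
A(\nu,x,t)=\int d^3\xi\,e^{i\xi\cdot\nu}\hat A(\xi,x,t),\qquad
\|\hat A(\xi,x,t)\|\le c\rho^{\delta/8}\lan\xi\ran^{-4},
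\]
where the integral converges strongly. Inserting $\nu=\nabla E_p$ and $\nu=x/t$, we get for
each $x$
\begin{align}
I_t[A](x)&=\int d^3\xi\,\hat A(\xi,x,t)\varphi_{t,\xi}(x),\label{exp1}\\
I_t[A](x)-A(x/t,x,t)\varphi_t(x)&=\int d^3\xi\,\hat A(\xi,x,t)R_{t,\xi}(x).\label{exp2}
\end{align}
Minkowski's inequality, \eqref{exp1} and \eqref{two} give
$\|\rho^{\delta/8}I_t[A]\|_\cH\le c\lan t\ran^\delta$. So $I_t[A]\in\cH$, and its tail at large
$|x|$ is small locally uniformly in $t$. Since $I_t[A](x)$ is jointly continuous in $(x,t)$,
continuity in $\cH$ follows. Finally, for $|t|\ge1$, H\"older's inequality and \eqref{two} give
\[
\|\rho^{\delta/8}R_{t,\xi}\|_\cH\le\|R_{t,\xi}\|_\cH^{3/4}\,\|\rho^{\delta/2}R_{t,\xi}\|_\cH^{1/4}
\le c\lan\xi\ran^{2\delta}|t|^{-\delta/2}.
\]
As $\lan\xi\ran^{2\delta-4}$ is integrable on $\R^3$, \eqref{exp2} yields \eqref{replace}.
\end{proof}

To apply the lemma we regard the velocity as an independent variable. For $|\nu|\le3/4$ put
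$g_\nu(k):=v(k)/(|k|-k\cdot\nu)$ and
\begin{equation}
\gamma_\nu:=-\operatorname{Im}\int d^3k\,g_\nu^2\,(u-1),\qquad
T_\nu:=e^{i\gamma_\nu}W\big(g_\nu(u-1)\big),\qquad
\beta_\nu:=2\operatorname{Re}\lan v,g_\nu u\ran .
\end{equation}
These are functions of $(x,t)$, which reduce to $\gamma$, $T$ and $\gint$ at $\nu=\nabla E_p$.

\begin{lemma}\label{l:cloud}
$T_\nu$ is strongly continuous in $(\nu,x,t)$. For $0<\eps\le1$ the operator
$T_\nu M_\eps^{-2}$ is strongly $C^4$ in $\nu$, and
$\|\partial_\nu^\alpha T_\nu M_\eps^{-2}\|\le c\rho^{4\eps}$ for $|\alpha|\le4$.
\end{lemma}

\begin{proof}
Each $\nu$-derivative of $g_\nu$ is real, supported in the unit ball, and bounded by
$c|k|^{-3/2}$. Moreover $|u-1|\le\min(2,\rho|k|)\le2(\rho|k|)^\eps$. Hence, for every $\alpha$,
\begin{equation}\label{gbound}
\|\partial_\nu^\alpha g_\nu\,(u-1)\|_{(\eps)}\le c\rho^\eps,\qquad
|\partial_\nu^\alpha\gamma_\nu|\le c\rho^\eps .
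\end{equation}
By dominated convergence, $g_\nu(u-1)\in L^2$ and $\gamma_\nu$ are continuous in $(\nu,x,t)$
and smooth in $\nu$. This gives strong continuity of $T_\nu$.

Write $T_\nu=e^{\Lambda_\nu}$ with $\Lambda_\nu:=i\gamma_\nu+a^*(g_\nu(u-1))-a(g_\nu(u-1))$.
The scalar product of two real multiples of $u-1$ is real, so $\Lambda_\nu$ and all its
derivatives commute with one another. On finite particle vectors the exponential series can be
differentiated term by term. Thus $\partial_\nu^\alpha T_\nu$ equals $T_\nu$ times a linear
combination of products of at most $|\alpha|$ derivatives of $\Lambda_\nu$. Now \eqref{eb} and
\eqref{gbound} give the asserted bound on these vectors. As the bound is uniform in $\nu$, both
it and the differentiability extend to $\cF$ by density.
\end{proof}

Next we derive the equation of motion at fixed $p$. Set
\[
U(x,t):=e^{i(p\cdot x-E_pt)}e^{-i\Pf\cdot x}T(p,x,t),\qquad\Theta_p(x,t):=U(x,t)\phi_p .
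\]
The function $\Theta_p$ is bounded and continuous, so $\lan\zeta,\Theta_p\ran:=\int
d^3x\,\lan\zeta(x),\Theta_p(x,t)\ran_\cF$ makes sense for $\zeta\in\cH$ compactly supported
in $x$.

\begin{lemma}\label{l:motion}
For $\zeta$ in the algebraic tensor product $C_0^\infty(\R^3_x)\otimes\cC$,
\begin{equation}\label{weak}
\partial_t\lan\zeta,\Theta_p\ran=-i\lan H\zeta,\Theta_p\ran+i\lan\zeta,\gint\Theta_p\ran .
\end{equation}
\end{lemma}

\begin{proof}
We show that $G(x,t):=e^{i(\Hf t-\Pf\cdot x)}T(p,x,t)$ acts as the translation group of the
shifted field, as for van Hove Hamiltonians \cite{De03}. Let
$f^\sigma:=f_p\mathbf 1_{|k|\ge\sigma}\in L^2$, and define $T^\sigma,G^\sigma$ with $f^\sigma$
in place of $f_p$. The Weyl relations give $T^\sigma=W(f^\sigma u)W(f^\sigma)^*$, that is,
\[
G^\sigma(x,t)=W(f^\sigma)e^{i(\Hf t-\Pf\cdot x)}W(f^\sigma)^* .
\]
On $D(\Hf)$ the generators of this group are given by \eqref{shifted} with $f^\sigma$ in place
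of $f_p$. As $\sigma\to0$ they converge there to $\Hf^\w$ and $\Pj^\w$ by \eqref{eb}, while
$G^\sigma\to G$ strongly. Passing to the limit in the integrated form of Stone's theorem, we
obtain
\[
\partial_tG\psi=iG\Hf^\w\psi,\qquad\partial_{x_j}G\psi=-iG\Pj^\w\psi,\qquad\psi\in D(\Hf).
\]
Since $U=e^{i(p\cdot x-E_pt)}e^{-i\Hf t}G$, it follows for $\psi\in D(\Hf)$ and $\eta\in\cC$ that
\begin{align}
-i\partial_{x_j}U\psi&=U(p_j-\Pj^\w)\psi,\label{Ux}\\
i\partial_t\lan\eta,U\psi\ran&=\lan\Hf\eta,U\psi\ran+\lan\eta,U(E_p-\Hf^\w)\psi\ran .\label{Ut}
\end{align}
Furthermore, $\Phi(v)W(g)=W(g)(\Phi(v)+2\operatorname{Re}\lan v,g\ran)$ with $g=f_p(u-1)$ gives
\begin{equation}\label{Uv}
\Phi(e^{-ik\cdot x}v)U\psi=U\big(\Phi(v)^\w+\gint\big)\psi .
\end{equation}
By Lemma~\ref{l:photons} with $\eps=1$ we have $\phi_p\in D(\Hf^2)$, hence
$\Pj^\w\phi_p\in D(\Hf)$. So \eqref{Ux} can be applied twice. Integrating by parts in $x$ and
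using \eqref{Ux}--\eqref{Uv}, we find
\[
\lan H\zeta,\Theta_p\ran-i\partial_t\lan\zeta,\Theta_p\ran
=\lan\zeta,U(H_p^\w-E_p+\gint)\phi_p\ran=\lan\zeta,\gint\Theta_p\ran .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (b) is contained in Lemma~\ref{l:beta} below. For the other parts, let $2\delta\le1/2$ be
a H\"older exponent of $p\mapsto\phi_p$; Lemma~\ref{l:holder} allows $\delta=1/8$. Put
$\eps:=\delta/32$, $M:=M_\eps$ and
\[
F(p):=h(p)M^2\phi_p .
\]
By Lemma~\ref{l:photons},
\[
\|M^2(\phi_p-\phi_{p'})\|^2\le\|\phi_p-\phi_{p'}\|\,\|M^4(\phi_p-\phi_{p'})\|\le c|p-p'|^{2\delta},
\]
so $F$ is as in Lemma~\ref{l:packet}. Choose $\theta\in C_0^\infty(\{|\nu|<3/4\})$ with
$0\le\theta\le1$ and $\theta=1$ on $\{|\nu|\le1/2\}$. By Lemmas~\ref{l:cloud} and~\ref{l:beta},
the operators
\[
A_0:=\theta(\nu)M^{-2},\qquad A_1:=\theta(\nu)T_\nu M^{-2},\qquad A_2:=\lan t\ran\beta_\nu A_1
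\]
satisfy the hypotheses of Lemma~\ref{l:packet}. Since $\theta(\nabla E_p)=1$, we have
\begin{equation}\label{bare}
I_t[A_0]=M^{-2}\varphi_t,\qquad\|M^{-2}\varphi_t\|_\cH=\|h\|_2 ,
\end{equation}
the latter by the Plancherel theorem.

\emph{Part (a).} The vectors
\[
\Psi_t:=e^{-i\Pf\cdot x}I_t[A_1],\qquad J_t:=\lan t\ran^{-1}e^{-i\Pf\cdot x}I_t[A_2]
\]
lie in $\cH$ and are norm continuous in $t$, by Lemma~\ref{l:packet}. By construction
$\psi_t=e^{iHt}\Psi_t$, and the right-hand side of \eqref{dpsi} is $ie^{iHt}J_t$. Integrating
\eqref{weak} in time, and then in $p$ against $(2\pi)^{-3/2}h$, gives
\[
\lan\zeta,\Psi_t\ran=\lan\zeta,\Psi_0\ran
+\int_0^tds\,\big(-i\lan H\zeta,\Psi_s\ran+i\lan\zeta,J_s\ran\big).
\]
The test vectors form a core for $H$, so this holds for all $\zeta\in D(H)$. As usual for weak
solutions (cf.\ \cite{Ba77}), the product rule now gives
$\partial_t\lan e^{-iHt}\zeta,\Psi_t\ran=i\lan e^{-iHt}\zeta,J_t\ran$ for such $\zeta$. Therefore
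\[
\psi_t=\psi_0+i\int_0^tds\,e^{iHs}J_s .
\]
The integrand is norm continuous, which proves (a).

\emph{Part (c).} Apply \eqref{replace} to $A_2$. Since $T_\nu$ is unitary and $\theta(x/t)$
vanishes for $|x|\ge\frac34|t|$, \eqref{bare} and Lemma~\ref{l:beta} give, for $|t|\ge1$,
\begin{equation}\label{rate}
\|\partial_t\psi_t\|_\cH=\|J_t\|_\cH
\le\|h\|_2\sup_{|x|\le3|t|/4}|\beta_{x/t}(x,t)|+c|t|^{-1-\delta/2}\le c|t|^{-1-\delta/2}.
\end{equation}
For $|t|\le1$ the left-hand side is bounded by continuity.

\emph{Part (d).} Apply \eqref{replace} first to $A_1$ and then to $A_0$. By unitarity of $T_\nu$
and \eqref{bare}, as $t\to\pm\infty$,
\[
\|\psi_t\|_\cH=\|I_t[A_1]\|_\cH=\|\theta(x/t)M^{-2}\varphi_t\|_\cH+o(1)
=\|I_t[A_0]\|_\cH+o(1)=\|h\|_2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:beta}
Let $|\nu|\le3/4$. For every $\alpha$ we have $|\partial_\nu^\alpha\beta_\nu(x,t)|\le c/\rho$.
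For every $c_0<1$ and $n\in\mathbb N$ we have
$|\partial_\nu^\alpha\beta_\nu(x,t)|\le c\lan t\ran^{-n}$ in the region $|x|\le c_0|t|$.
\end{lemma}

\begin{proof}
In spherical coordinates $k=re$,
\[
\beta_\nu(x,t)=\lambda^2\int_{\mathbb S^2}de\,\frac{m(t-e\cdot x)}{1-e\cdot\nu},\qquad
m(s):=\int_0^\infty dr\,\chi(re)^2\cos(rs).
\]
The function $m$ is independent of $e$. It is a Schwartz function, being a multiple of the
Fourier transform of an even function in $C_0^\infty(\R)$. Also
$|\partial_\nu^\alpha\beta_\nu|\le c\int de\,|m(t-e\cdot x)|$. If $|x|\le c_0|t|$, then
$|t-e\cdot x|\ge(1-c_0)|t|$. This gives the second bound, and with it the first one for
$|x|\le|t|/2$. For $|x|>|t|/2$ we use
\[
\int_{\mathbb S^2}de\,|m(t-e\cdot x)|\le\min\big(4\pi\|m\|_\infty,\ 2\pi\|m\|_1/|x|\big)\le c/\rho .
\qedhere
\]
\end{proof}

\section{Conclusions}\label{s:concl}

We have derived the theorem of \cite{BDG} from (I) and (II) alone. By part (d), the maps
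$h\mapsto\psi^\pm$ extend to isometries from $L^2(S)$ into $\cH$. Moreover, \eqref{replace}
gives a second formula for the scattering states,
\[
\psi^\pm=\lim_{t\to\pm\infty}e^{iHt}e^{-i\Pf\cdot x}\,\theta(x/t)\,T_{x/t}(x,t)
\int\frac{d^3p}{(2\pi)^{3/2}}\,e^{i(p\cdot x-E_pt)}h(p)\phi_p ,
\]
in which the cloud stands outside the momentum integral. Here the position of the electron
selects the velocity of the cloud, a task performed by the momentum cells in \cite{Pi05}.

The price of the simplification is a slower rate. Estimate \eqref{rate} gives
$\|\psi_t-\psi^\pm\|=O(|t|^{-1/16})$, whereas the proof in \cite{BDG} yields an exponent close
to $1/2$ at weak coupling. The theorem itself asserts no rate.

\appendix

\section{Energy bounds and proof of Lemma~\ref{l:B}}\label{a:basic}

To obtain \eqref{eb}, put $X:=a^{(*)}(g_1)\cdots a^{(*)}(g_n)$ and Wick order $X^*X$. Each term
is a product of contractions $\lan g_i,g_j\ran$, of $l\le n$ creation operators and of $l$
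annihilation operators. It is estimated by the Cauchy--Schwarz inequality together with
\[
\int d^{3l}k\,|k_1|^\eps\cdots|k_l|^\eps\,\|a(k_1)\cdots a(k_l)\psi\|^2\le\|M_\eps^{l/2}\psi\|^2 .
\]

We turn to Lemma~\ref{l:B}. The difference $B_p(q)-\frac12(p-q-\Pf)^2-\Hf$ is a linear
combination of
\[
1,\quad \Pj,\quad\Phi(g),\qquad\Phi(g)\Pj,\quad \Pj\Phi(g),\quad\Phi(g)\Phi(g'),
\]
with $g,g'\in\{v,\,|k|f_p,\,k_jf_p\}$. In the norm $\|\cdot\|_{(1)}$ these functions are
$O(\lambda)$ and Lipschitz in $p$. By \eqref{eb}, the first three operators are infinitesimally
bounded relative to $\Pf^2+\Hf$. The last three have relative bound $O(\lambda)$, because
$[\Pj,\Phi(g)]=a^*(k_jg)-a(k_jg)$ and $(1+\Hf)^{1/2}|\Pj|\le1+\Hf+\Pf^2$, and their coefficients
do not depend on $q$. For small $\lambda_0$ the Kato--Rellich theorem gives the statements about
self-adjointness. It also shows that the graph norms of $B_p(q)$ and $\Pf^2+\Hf$ are equivalent,
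uniformly in $p\in S$ and $|q|\le1$. All coefficients are Lipschitz in $p$ by (I), so
\eqref{lip} follows.

If $f_p$ is replaced with $f^\sigma=f_p\mathbf 1_{|k|\ge\sigma}$ in \eqref{shifted}, then
\eqref{B} becomes
\[
W(f^\sigma)H_{p-q}W(f^\sigma)^*-E_p+q\cdot\nabla E_p ,
\]
which is non-negative by Lemma~\ref{l:energy}. As $\sigma\to0$ these operators converge to
$B_p(q)$ on the core $\cC$. Hence $B_p(q)\ge0$.\qed

\section{Proof of Lemma~\ref{l:photons}}\label{a:photons}

We fix $p$ and omit it from $B_p$, $d_p$ and $f_p$. The operators \eqref{shifted} leave $\cC$
invariant, so by duality they act on arbitrary sequences of locally square integrable wave
functions. So does $b(k):=a(k)-f(k)$, for almost every $k$. On such sequences the canonical
commutation relations give $b(k)\dG(\mu)^\w=(\dG(\mu)^\w+\mu(k))b(k)$ and
$[b(k),\Phi(v)^\w]=v(k)$. This yields the pull-through formula
\[
b(k)B(q)=\big(B(q+k)+d(k)\big)b(k)+v(k).
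\]
Put $\eta_n(k_1,\dots,k_n):=b(k_1)\cdots b(k_n)\phi_p$. Starting from $B(0)\phi_p=0$ and applying
the formula $n$ times, we get almost everywhere
\begin{equation}\label{pull}
\Big(B\big(\textstyle\sum_ik_i\big)+\sum_id(k_i)\Big)\eta_n(k_1,\dots,k_n)
=-\sum_iv(k_i)\,\eta_{n-1}(k_1,\dots,\widehat{k_i},\dots,k_n),
\end{equation}
where the hat marks an omitted variable.

We show by induction that, almost everywhere, $\eta_n\in D$ and $\|\eta_n\|\le\prod_i|f(k_i)|$.
This is clear for $\eta_0=\phi_p$. If it holds for $n-1$, then $\eta_{n-1}\in D(\Hf)$, so
$\eta_n\in\cF$ almost everywhere. The right-hand side of \eqref{pull} lies in $\cF$, and $\cC$ is
a core for $B(q)$. Hence $\eta_n\in D$. Since $B(q)\ge0$ and $|v|=d\,|f|$,
\[
\|\eta_n\|\le\frac{1}{\sum_id(k_i)}\sum_id(k_i)|f(k_i)|\prod_{j\ne i}|f(k_j)|=\prod_i|f(k_i)| .
\]
This completes the induction. Writing $a=b+f$, we conclude that
$\|a(k_1)\cdots a(k_n)\phi_p\|\le\prod_i2|f(k_i)|$.

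Now let $z(k):=e^{|k|^\eps}-1$. On each sector of $\cF$, the operator $e^{M_\eps-1}$ multiplies
by $\prod_j(1+z(k_j))$. Expanding this product gives
\[
\lan\phi_p,e^{M_\eps-1}\phi_p\ran
=\sum_{n=0}^\infty\frac1{n!}\int d^{3n}k\,\prod_{i=1}^nz(k_i)\,\|a(k_1)\cdots a(k_n)\phi_p\|^2
\le\exp\Big(4\int d^3k\,zf^2\Big).
\]
The last integral is bounded uniformly in $p$, as
$zf^2\le c|k|^{\eps-3}\mathbf 1_{|k|\le1}$. This bounds all powers of $M_\eps$.\qed

\section{Proof of Lemma~\ref{l:holder}}\label{a:holder}

For $n=1$, equation \eqref{pull} says that every ground state satisfies
\begin{equation}\label{Y}
a(k)\phi_p=Y_p(k)\phi_p,\qquad
Y_p(k):=f_p(k)-\frac{v(k)}{B_p(k)+d_p(k)}=f_p(k)\frac{B_p(k)}{B_p(k)+d_p(k)} .
\end{equation}
From \eqref{B} we read off $B_p(k)+B_p(-k)=2B_p(0)+k^2$. Both terms on the left are
non-negative, so $B_p(k)\le2B_p(0)+k^2$. Since $s^2/(s+d)^2\le s/d$ for $s\ge0$ and $d>0$, it
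follows for $\psi\in D$ that
\begin{equation}\label{Ybound}
\|Y_p(k)\psi\|^2\le\frac{f_p(k)^2}{d_p(k)}\lan\psi,B_p(k)\psi\ran
\le c_1\lambda^2\,\mathbf 1_{|k|\le1}
\Big(\frac{\lan\psi,B_p(0)\psi\ran}{|k|^4}+\frac{\|\psi\|^2}{|k|^2}\Big),
\end{equation}
where $c_1$ depends only on $\chi$. We require $4\pi c_1\lambda_0^2\le1/2$.

Let $N$ be the number operator. Taking $\psi=\phi_p$ in \eqref{Ybound} gives
\begin{equation}\label{soft}
\int_{|k|\le\sigma}d^3k\,\|a(k)\phi_p\|^2\le\sigma/2,\qquad\lan\phi_p,N\phi_p\ran\le1/2 .
\end{equation}
Thus $|\lan\Omega,\phi_p\ran|^2\ge1/2$ for every normalized ground state. In particular no
ground state is orthogonal to $\Omega$, so the eigenvalue is simple.

Now fix the phases as in the lemma, let $r:=|p-p'|\in(0,1)$, and put
\[
\psi:=\phi_{p'}-\tau\phi_p,\qquad
\tau:=\frac{\lan\Omega,\phi_{p'}\ran}{\lan\Omega,\phi_p\ran}\in(0,\sqrt2\,] .
\]
Then $\psi\perp\Omega$, so $\|\psi\|^2\le\lan\psi,N\psi\ran=\int d^3k\,\|a(k)\psi\|^2$. By
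\eqref{Y},
\begin{equation}\label{split}
a(k)\psi=Y_p(k)\psi+\big(Y_{p'}(k)-Y_p(k)\big)\phi_{p'} .
\end{equation}
Estimate \eqref{lip}, with $p$ and $p'$ interchanged, gives
\[
\lan\psi,B_p(0)\psi\ran=\lan\phi_{p'},(B_p(0)-B_{p'}(0))\phi_{p'}\ran\le cr .
\]
By \eqref{lip} and the resolvent identity, the resolvents in \eqref{Y} at $p$ and $p'$ differ by
at most $cr|k|^{-2}$ for $|k|\le1$. Hence
\[
\|Y_{p'}(k)-Y_p(k)\|\le cr|k|^{-5/2}\mathbf 1_{|k|\le1}.
\]
We estimate $a(k)\psi$ by \eqref{soft} for $|k|\le\sigma$, and by \eqref{split} and
\eqref{Ybound} for $|k|>\sigma$. The triangle inequality in $L^2(\R^3_k;\cF)$ gives
\[
\|\psi\|\le c\sigma^{1/2}+\big(\tfrac12\|\psi\|^2+cr/\sigma\big)^{1/2}+cr/\sigma .
\]
Choosing $\sigma=r^{1/2}$ and absorbing $2^{-1/2}\|\psi\|$ on the left, we get
$\|\psi\|\le cr^{1/4}$. Finally, $|1-\tau|\le\|\psi\|$, because $\tau>0$ and both ground states
are normalized. Therefore $\|\phi_{p'}-\phi_p\|\le2\|\psi\|\le cr^{1/4}$.\qed

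\end{document}
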